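\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\co}{\colon\thinspace}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Sp}{\mathcal{S}p}
\newcommand{\Com}{\mathbf{Com}}
\newcommand{\Ass}{\mathbf{Ass}}
\newcommand{\Oper}{\operatorname{Oper}}
\newcommand{\rOper}{\widetilde{\Oper}}
\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\pp}{\mathbin{\square}}

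\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1:} }{\nopagebreak\hfill$\square$\par\medskip}

\title{Monoidal fibrant replacement and\\ model structures on operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}

We remove the Hopf interval and the symmetry of the fibrant
replacement functor from Kro's theorem on positive and reduced
operads, and prove a converse, together with the corresponding
criterion for unreduced operads. As applications we construct a
symmetric fibrant replacement functor for the positive stable model
structure on symmetric spectra, and determine exactly which simplicial
operads are admissible in the absolute stable model structure.

\section{Introduction}

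There are two established ways of lifting a model structure from a
symmetric monoidal model category $\E$ to operads in $\E$ and their
algebras. The first is Quillen's path-object argument. Berger and
Moerdijk~\cite{BM03} applied it to reduced operads, assuming a
cofibrant unit, a commutative Hopf interval and a symmetric monoidal
fibrant replacement functor. Kro~\cite{Kro} moved the first two
assumptions to an enriching category, and constructed the functor for
orthogonal spectra. He left its existence open for symmetric spectra,
see~\cite[remark~3.4]{Kro}.

The second way is to filter cell attachments. This was done for
monoids, under the monoid axiom, by Schwede and Shipley~\cite{SS}, for
symmetric spectra by Elmendorf and Mandell~\cite{EM},
Harper~\cite{Har} and Guti\'errez and Vogt~\cite{GV}, and for all
operads, under equivariant forms of the monoid axiom, by White and
Yau~\cite{WY} and Pavlov and Scholbach~\cite{PS18,PS19}. For compactly
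generated $\E$ satisfying the ordinary monoid axiom, Batanin and
Berger~\cite{BB} treat the tame polynomial monads, among them the one
for positive operads. Batanin, De~Leger and White~\cite{BDWa} extend
this to quasi-tame monads, and conjecture that quasi-tameness is the
best possible hypothesis.

Here we look for conditions that are necessary as well as sufficient.
In section~\ref{general} we show that a monoidal fibrant replacement
functor alone gives model structures on positive operads, on reduced
operads and on algebras over $\Sigma$-split operads. No interval,
symmetry, enrichment or compact generation is needed. Conversely, the
model structures on coloured positive operads force such a functor to
exist on every small monoidal subcategory. It exists on all of $\E$ if
$\E$ is combinatorial, or if its weak equivalences are closed under
suitable transfinite compositions. Unreduced operads correspond in the
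same way to symmetric monoidal factorizations. An example shows that a
model structure on commutative monoids does not suffice for these.

Our method is to regard a monoidal functor as an algebra and to attach
cells to it. A cell complex in a category of enriched functors takes
over the role of the Hopf interval. Iterating a single cell attachment
gives a monoidal small object argument of the kind that Kro suggested.
A small object argument was used earlier for a similar purpose, with
applications to complexes of sheaves, by
Nieper-Wi\ss kirchen~\cite{NW}.

In section~\ref{spectra} we obtain the missing functor for symmetric
spectra, both simplicial and topological. We also sharpen the
obstruction of Lewis~\cite{Lew} to a classification: a simplicial
operad is admissible in the absolute stable model structure if and
only if the symmetric groups act freely on the enveloping operad of
its terminal algebra. The same condition characterizes the operads in
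sets that are admissible whenever the monoid axiom holds. It does not
imply quasi-tameness, so the conjecture above is false, and this
characterization replaces it.

\section{Model structures on operads and their algebras}\label{general}

Throughout, $\E$ is a cofibrantly generated symmetric monoidal model
category in the sense of~\cite{Hov}, with product $\wedge$, unit $S$
and internal hom $[-,-]$. The unit need not be cofibrant. We write $I$
and $J$ for the generating cofibrations and acyclic cofibrations,
$j\co K_j\to L_j$ for the members of $J$, and $\pp$ for the
pushout-product. A class of maps is \emph{saturated} if it is closed
under pushouts, transfinite compositions and retracts. Let $\cK$ be
the saturated class generated by the maps $Y\wedge_{\Sigma_n}i^{\pp
n}$, where $i\in I$, $n\geq1$ and $Y$ is any $\Sigma_n$-object. To be
able to run small object arguments we always impose the
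\begin{itemize}
\item[]\textbf{Smallness assumption:} The domains of $I$ and $J$ are
small relative to $\cK$.
\end{itemize}
This is automatic for combinatorial $\E$;
compare~\cite[definition~2.1]{PS18}. We call $\E$ \emph{perfect} if
the weak equivalences that lie in $\cK$ are closed under transfinite
composition. Perfectness is assumed only where it is mentioned.

Operads are symmetric and may have any set of colours, and maps of
operads are the identity on colours. For a list
$\bc=(c_1,\ldots,c_n)$, the group $\Aut(\bc)\subset\Sigma_n$ of
colour-preserving permutations acts on $\cP(\bc;d)$. Operads in sets
are regarded as operads in $\E$ by taking coproducts of copies of $S$.
An operad is \emph{positive} if $\cP(\emptyset;d)$ is initial for all
$d$, and \emph{reduced} if $\cP(\emptyset;d)=S$ for all $d$. We write
$\Oper^C(\E)$ and $\Oper^C_+(\E)$ for the categories of all and of
positive $C$-coloured operads, and omit $C$ when there is one colour.
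The category $\rOper(\E)$ consists of the one-coloured reduced operads
and the maps that are the identity in arity $0$.

A category of operads or algebras \emph{admits a transferred model
structure} if the entrywise weak equivalences and fibrations define a
model structure on it. An operad is \emph{admissible} if its algebras
admit one. A \emph{module} over a small $\E$-category is an
$\E$-functor from it to $\E$. A \emph{fibrant replacement} of a module
is an objectwise weak equivalence to an objectwise fibrant module.

Let $\cP_A$ be the enveloping operad of a $\cP$-algebra $A$, and let
$\operatorname{Fr}_eX$ be the free algebra on an object $X$ placed in
colour $e$. We use the following facts, which hold in any cocomplete
closed symmetric monoidal category, see~\cite[section~4 and
proposition~5.7]{PS18} or~\cite[sections~4 and~5]{WY}.
\begin{itemize}
\item[(E1)] We have $\cP_A(\emptyset;d)=A_d$, and $\cP_A=\cP$ if $A$
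is initial. The construction commutes with filtered colimits in $A$
and with strong symmetric monoidal left adjoints. Moreover,
\[
(A\amalg\operatorname{Fr}_eX)_d=\coprod_{k\geq0}
\cP_A(e^k;d)\wedge_{\Sigma_k}X^{\wedge k}.
\]
\item[(E2)] If $A\to B$ is a pushout of $\operatorname{Fr}_eu$, then
$\cP_A(\bc;d)\to\cP_B(\bc;d)$ is, $\Aut(\bc)$-equivariantly, a
countable composite of pushouts of the maps
$\cP_A(\bc,e^k;d)\wedge_{\Sigma_k}u^{\pp k}$, $k\geq1$.
\end{itemize}

We call a reduced operad $\cN$ in $\E$ \emph{$\Sigma$-free} if each
$\cN(\bc;d)$ is an equivariant retract of an object built from
$\emptyset$ by attaching free cells $\Aut(\bc)\cdot i$, where $i$ is a
cofibration or the map $\emptyset\to S$. Examples are $\Ass$, pulled
back to any set of colours, and the $\Sigma$-cofibrant reduced operads
of~\cite{Kro}. Inserting constants in all inputs gives maps
$\cN(\bc;d)\to S$. They make every commutative monoid an
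$\cN$-algebra, and they give a projection $\cN\wedge\cP\to\cP$ from
the entrywise product. We call $\cP$ \emph{freely split} if this map
of operads has a section for some $\Sigma$-free reduced $\cN$. For
$\cN=\Ass$ these are the \emph{$\Sigma$-split} operads of~\cite{BM03}.

For an operad $\cO$ in sets or simplicial sets, let $\cO_*$ be the
enveloping operad of the terminal algebra. An element of
$\cO_*(\bc;d)$ is represented by an operation of $\cO$ with inputs
$\bc$ and some auxiliary inputs. Representatives are identified under
permutation of the auxiliary inputs and substitution of operations
into them. The operad $\cO_*$ is reduced, and every map from $\cO$ to
a reduced operad factors through it. We call $\cO$ \emph{strongly
$\Sigma$-free} if $\Aut(\bc)$ acts freely on $\cO_*(\bc;d)$ for all
$\bc$ and $d$. A strongly $\Sigma$-free operad in sets is freely split
in every $\E$, by means of $\cO\to\cO_*\times\cO$.

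Monoidal functors are lax unless called strong. A \emph{monoidal
fibrant replacement functor} is a monoidal functor $R\co\E\to\E$ with
fibrant values, together with a monoidal natural weak equivalence
$\id\to R$. Let $\Ar(\E)$ be the category of arrows with the product
$f\wedge g$, and let $s,t\co\Ar(\E)\to\E$ be source and target. These
are strong symmetric monoidal $\E$-functors for the hom objects
\[
\langle f,g\rangle=[sf,sg]\times_{[sf,tg]}[tf,tg].
\]
Let $\cC\subset\Ar(\E)$ be a full monoidal subcategory. A
\emph{monoidal factorization on $\cC$} is a factorization $s\to M\to
t$ in the category of monoidal functors $\cC\to\E$, such that each
$sf\to Mf$ is a weak equivalence and each $Mf\to tf$ is a fibration.
It is \emph{global} if $\cC=\Ar(\E)$. We say that $\E$ has \emph{local
monoidal factorizations} if there is one on every small $\cC$.
Factorizations and replacement functors are \emph{symmetric} if $M$ or
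$R$ is symmetric monoidal.

Our general results are the following.

\begin{Thm}\label{thm:pos}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\Oper_+^C(\E)$ admits a transferred model structure for
every set $C$.
\item[(b)] Every freely split operad in $\E$ is admissible.
\item[(c)] Every module over a small $\E$-category has a fibrant
replacement.
\item[(d)] $\E$ has local monoidal factorizations.
\end{itemize}
They hold if $\E$ has a monoidal fibrant replacement functor or
satisfies the monoid axiom. They imply that $\Oper_+(\E)$ and
$\rOper(\E)$ admit transferred model structures. If $\E$ is pointed,
they follow from the existence of either of these two model
structures.
\end{Thm}

\begin{Thm}\label{thm:all}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\Oper^C(\E)$ admits a transferred model structure for
every set $C$.
\item[(b)] Every operad in $\E$ is admissible.
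\item[(c)] Every operad in sets is admissible in $\E$.
\item[(d)] $\E$ has local symmetric monoidal factorizations.
\end{itemize}
If $\E$ is pointed, it suffices to require (a) for one colour.
\end{Thm}

\begin{Thm}\label{thm:global}
Let $\E$ be combinatorial or perfect. If $\E$ has local monoidal
(resp.\ symmetric monoidal) factorizations, then it has a global one.
In that case both $\E$ and $\E/S$ have monoidal (resp.\ symmetric)
fibrant replacement functors.
\end{Thm}

The three corollaries below should be compared with theorem~2.1 and
corollaries~2.3 and~2.4 of~\cite{Kro}.

\begin{Cor}\label{cor:kro}
If $\E/S$ (resp.\ $\E$) has a monoidal fibrant replacement functor,
then $\rOper(\E)$ (resp.\ $\Oper_+(\E)$) admits a transferred model
structure. The converse holds if $\E$ is pointed and is combinatorial
or perfect.
\end{Cor}

\begin{Cor}\label{cor:split}
Let $\E$ have a monoidal fibrant replacement functor, and let $\cP$ be
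a freely split one-coloured operad, for instance a $\Sigma$-split one.
Then $\cP$-algebras, left $\cP$-modules, and left $\cP$-modules
truncated above a given arity admit transferred model structures.
\end{Cor}

\begin{Cor}\label{cor:simp}
Let $\E$ be combinatorial or perfect, and enriched over simplicial
sets or spaces as in~\cite[section~2]{Kro}. Then all operads in $\E$
are admissible if and only if $\E$ has a symmetric fibrant replacement
functor.
\end{Cor}

The proofs share one observation. By (E2), relative cell complexes of
algebras on the maps $\operatorname{Fr}_ei$, $i\in I$, have components
in $\cK$. So these maps permit the small object argument, and every
map with the left lifting property against acyclic fibrations has
components in $\cK$. Hence the maps $\operatorname{Fr}_ej$, $j\in J$,
also permit the small object argument. By the transfer
principle~\cite[theorem~11.3.2]{Hir}, $\cP$ is admissible exactly when
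relative cell complexes on the latter maps are weak equivalences. The
retract argument turns this into the following criterion.
\begin{itemize}
\item[($*$)] $\cP$ is admissible if and only if every map of
$\cP$-algebras factors as a weak equivalence followed by a fibration.
\end{itemize}

\begin{proof}[Proof of theorem~\ref{thm:pos}]
\emph{Step 1: sufficient conditions for (c).} Let $X$ be a module over
$\cA$. A monoidal fibrant replacement functor $R$ yields a fibrant
replacement with structure maps
\[
\cA(a,b)\wedge RX_a\to R\cA(a,b)\wedge RX_a\to
R(\cA(a,b)\wedge X_a)\to RX_b.
\]
Under (d) we use the objects $M(X_a\to*)$ in the same way, choosing
$\cC$ to contain these arrows and the identities of all $\cA(a,b)$.
Under the monoid axiom we apply the small object argument to the maps
$\cA(a,-)\wedge j$.

\emph{Step 2: under (c), a map of modules $i\co A\to B$ with the left
lifting property against fibrations is a weak equivalence.} This is
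the path-object argument. Regard $i$ as a module over
$\cA\times\{0\to1\}$. We obtain fibrant replacements $a\co A\to A'$
and $b\co B\to B'$, and a map $i'\co A'\to B'$ with $i'a=bi$. Choose
$r\co B\to A'$ with $ri=a$.

Let $Q\to S$ be a cofibrant replacement and $Q\amalg Q\hookrightarrow
Z\to Q$ a cylinder. Then $[Z,B']$ is a path object for the module
$[Q,B']$, and $w\co B'\to[Q,B']$ is a weak equivalence by the unit
axiom~\cite[lemma~4.2.7]{Hov}. The maps $wb$ and $wi'r$ agree on $A$.
Lifting $i$ against $[Z,B']\to[Q,B']\times[Q,B']$ gives a homotopy
between them. Thus $ri=a$ and $i'r=b$ hold objectwise in the homotopy
category of $\E$. It follows that $r$, and hence $i$, is a weak
equivalence.

\emph{Step 3: a substitute for the interval.} Assume (c). Fix a small
full monoidal subcategory $\cC\subset\Ar(\E)$ and a $\Sigma$-free
reduced operad $\cN$. Let $\cF$ be the category of $\E$-functors
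$\cC\to\E$ with the convolution product $\otimes$ of Day~\cite{Day}. A
map $F\otimes F'\to F''$ is an $\E$-natural family $Ff\wedge F'g\to
F''(f\wedge g)$. The representables $h^f=\langle f,-\rangle$ satisfy
$h^f\otimes h^g=h^{f\wedge g}$, the unit is $h^{\id_S}=s$, and $t$ is
a commutative monoid. Operads in $\E$ act in $\cF$ through $X\mapsto
s\wedge X$. So $t$, placed in every colour, is an $\cN$-algebra, and
$s$ is the initial one.

Let $\cT$ be the saturated class generated by $J'=\{h^f\wedge j\}$.
Its members are objectwise in $\cK$, and they are objectwise weak
equivalences by step~2. The pushout-product axiom gives
$\cT\pp\cT\subset\cT$. It also gives $(s\wedge i)\pp\cT\subset\cT$ for
every cofibration $i$, and this is trivially true for $i\co\emptyset\to
S$.

For a finite group $G$, call a $G$-map $g$ in $\cF$ \emph{good} if
$(g\pp u)/H\in\cT$ for every subgroup $H$ and every $H$-map $u$ whose
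underlying map is in $\cT$. Call an object $Y$ good if $\emptyset\to
Y$ is. Good maps form a saturated class. The cells $g=G\cdot(s\wedge
i)$ are good, since $(g\pp u)/H$ is a coproduct of copies of $(s\wedge
i)\pp u$. Hence the $\Aut(\bc)$-objects $\cN_A(\bc;d)$ are all good
when $A=s$.

Suppose that they are all good for some $A$, and let $A\to B$ be a
pushout of $\operatorname{Fr}_ev$ with $v\in J'$. The maps
$g=\cN_A(\bc,e^k;d)\otimes_{\Sigma_k}v^{\pp k}$ of (E2) then lie in
$\cT$. They are also good, because
\[
(g\pp u)/H=\bigl(\cN_A(\bc,e^k;d)\otimes(v^{\pp k}\pp u)\bigr)
/(H\times\Sigma_k).
\]
Therefore $A\to B$ has components in $\cT$, and all $\cN_B(\bc;d)$ are
good. By (E1) the induction continues through limit ordinals. So every
stage of a cell complex built on $s$ from such cells has components in
$\cT$. (Inductions of this type go back to Spitzweck~\cite{Spi}
and~\cite[section~5]{BM03}.) The small object argument now gives maps
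of $\cN$-algebras
\[
s\longrightarrow\Pi\longrightarrow t
\]
such that each $sf\to\Pi_c(f)$ is a weak equivalence and each
$\Pi_c(f)\to tf$ is a fibration.

\emph{Step 4: (c) implies (d) and (b).} For $\cN=\Ass$ the algebra
$\Pi$ is a monoid in $\cF$, hence a monoidal factorization on $\cC$.
This gives (d).

Now let $\cP$ be split by $\cN$, and let $f\co A\to B$ be a map of
$\cP$-algebras. Then $\cP$ maps to the operad
\[
\End(f)(\bc;d)=\langle f_{c_1}\wedge\cdots\wedge f_{c_n},f_d\rangle.
\]
Choose $\cC$ containing all $f_c$, and put $M_c=\Pi_c(f_c)$. The
structure maps of $\Pi$ are $\E$-natural, so the composites
\begin{align*}
\cN(\bc;d)\wedge\cP(\bc;d)\wedge M_{c_1}\wedge\cdots\wedge M_{c_n}
&\to\cP(\bc;d)\wedge\Pi_d(f_{c_1}\wedge\cdots\wedge f_{c_n})\\
&\to\Pi_d(f_d)
\end{align*}
make $M$ an $\cN\wedge\cP$-algebra. The same construction applied to
$s$ and $t$ returns $A$ and $B$, with $\cN\wedge\cP$ acting through
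the projection. Restricting along the section, we get a factorization
$A\to M\to B$ of $\cP$-algebras as required in ($*$).

\emph{Step 5: (b) implies (a).} Positive $C$-coloured operads are the
algebras over an operad $\cO$ in sets, see~\cite{BM07,GV}. Its colours
are the pairs $(\bc;d)$ with $\bc$ non-empty. Its operations are
planar rooted trees with $C$-coloured edges, numbered leaves and
numbered vertices, in which every vertex has an incoming edge. The
vertices are the inputs, and composition substitutes trees into
vertices. We show that $\cO$ is strongly $\Sigma$-free.

An element of $\cO_*$ is represented by such a tree with some
distinguished vertices, the others being auxiliary. Let $\Lambda(v)$
be the set of numbers of the leaves above a distinguished vertex $v$.
Substitution into auxiliary vertices changes neither these sets nor
the partial order that the tree induces on the distinguished vertices.
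So a permutation $\sigma$ that fixes the element preserves this order
and satisfies $\Lambda(\sigma v)=\Lambda(v)$. Since $\Lambda(v)$ is
non-empty, $v$ and $\sigma v$ lie on the path from one leaf to the
root, and are comparable. For an automorphism of a finite poset this
forces $\sigma v=v$.

\emph{Step 6: (a) implies (c).} Given a module $X$ over $\cA$, adjoin
to $\cA$ an object $0$ with $\cA(0,0)=S$, $\cA(0,a)=X_a$ and
$\cA(a,0)=\emptyset$. The result is a positive operad with only unary
operations. If $\cQ$ is a fibrant replacement of this operad, then
$a\mapsto\cQ(0;a)$ is a fibrant replacement of $X$.

\emph{Step 7: one colour.} Under (a), the slice category
$\Oper_+(\E/S)$ of $\Oper_+(\E)$ admits a transferred model structure.
So does $\rOper(\E)$, by proposition~\ref{prop:red} below.

Conversely, let $\E$ be pointed and let $X$ be a module over $\cA$.
Form the augmented monoid $R=S\vee\bigvee_{a,b}\cA(a,b)$ and its
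module $N=\bigvee_aX_a$, where products with non-matching objects are
zero. Define an operad by $\cP(1)=R$, $\cP(2)=N$ with trivial
$\Sigma_2$-action, and $\cP(n)=*$ for $n\geq3$. Here $R$ acts at the
output of $N$ by the module structure, and at the inputs by the
augmentation. In the positive case put $\cP(0)=*$. In the reduced case
put $\cP(0)=S$, let $R$ act on it by the augmentation, and let the
maps $N\wedge\cP(0)\to R$ be zero.

In either case $\cP$ maps to the initial operad of its kind, which is
$*$ in arity $2$. Factor this map as a weak equivalence $\cP\to\cQ$
followed by a fibration. Then $N\to\cQ(2)$ is a fibrant replacement of
$R$-modules. The identity of $a$ acts on $\cQ(2)$ as an idempotent;
let $X'_a$ be the retract that it splits off. The $X'_a$ are fibrant
and form an $\cA$-module, and $X_a\to X'_a$ is a retract of
$N\to\cQ(2)$. This proves (c).
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:all}]
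Clearly (b) implies (c). Condition (c) implies (a), because
$C$-coloured operads are the algebras over an operad in
sets~\cite{BM07,GV}.

Assume (a), and let $f\co A\to B$ be a map of $\cP$-algebras. The
target functor gives a map $\End(f)\to\End(B)$ of operads under $\cP$,
which in arity $0$ is $f$. Factor it as a weak equivalence
$\End(f)\to\cQ$ followed by a fibration. The arity $0$ part of an
operad under $\cP$ is a $\cP$-algebra, so we have factored $f$, and
(b) follows from ($*$). For a related passage from operads to algebras
see~\cite{BDWb}.

Symmetric monoidal functors $\cC\to\E$ are the algebras over the
operad in sets whose colours are the objects of $\cC$, and whose
operations are the maps $f_1\wedge\cdots\wedge f_n\to g$. Under (c) we
can therefore factor $s\to t$, and (d) follows. Conversely, a map of
algebras over an operad in sets is an algebra in some small $\cC$.
Applying $s\to M\to t$ to this algebra factors the map. Hence (d)
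implies (c).

Finally, let $\E$ be pointed and assume (a) for one colour. The
argument above shows that one-coloured operads are admissible. Given a
coloured operad $\cP$, let $\cP'(n)$ be the wedge of all $\cP(\bc;d)$
of arity $n$, with a new unit $S$ adjoined for $n=1$. Declare
composites with non-matching colours to be zero. A map $A\to B$ of
$\cP$-algebras gives a map $\bigvee A_c\to\bigvee B_c$ of
$\cP'$-algebras. Factor it as in ($*$), and split the idempotents
given by the units of $\cP$. This yields the required factorization of
$A\to B$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:global}]
A global factorization $M$ gives the replacement functors $X\mapsto
M(X\to*)$ on $\E$ and $X\mapsto M(X\to S)$ on $\E/S$. It remains to
construct $M$.

Let $\E$ be combinatorial. Choose a regular cardinal $\kappa$ such
that $\E$ is locally $\kappa$-presentable, the $\kappa$-presentable
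objects contain $S$ and are closed under $\wedge$, and weak
equivalences and fibrations are closed under $\kappa$-filtered
colimits, see~\cite[section~7]{Dug}. The arrows between
$\kappa$-presentable objects form an essentially small monoidal
subcategory $\cC$. Take a factorization $M_0$ on $\cC$ and put
\[
Mf=\colim_{(g\to f)\in\cC/f}M_0g.
\]
This colimit is $\kappa$-filtered, and the same formula reproduces $s$
and $t$. So $sf\to Mf\to tf$ is a weak equivalence followed by a
fibration. Since $\wedge$ preserves colimits in each variable, the
maps $M_0g\wedge M_0g'\to M_0(g\wedge g')\to M(f\wedge f')$ define a
product on $M$. It inherits associativity, unit and symmetry from
$M_0$.

Now let $\E$ be perfect. Put $\cN=\Ass$ (resp.\ $\Com$). By
theorems~\ref{thm:pos} and~\ref{thm:all}, all $\Sigma$-split (resp.\
all) operads are admissible. Let $\cC$ be a small full monoidal
subcategory containing $J$, and let $\cF$ be as in step~3 above. The
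identity of $K_j=sj$ corresponds to a map $h^j\wedge K_j\to s$. Let
$D_\cC$ be the $\cN$-algebra in $\cF$ obtained from $s$ by attaching
along these maps one free cell $h^j\wedge j$ for each $j\in J$. The
identities of the $L_j=tj$ determine a map $D_\cC\to t$.

Enriched left Kan extension along $\cC\subset\cC'$ is a strong
symmetric monoidal left adjoint that preserves
representables~\cite{Day,IK}. It therefore takes $D_\cC$ to
$D_{\cC'}$. As the inclusion is full, $D_{\cC'}$ restricts to $D_\cC$.
Thus we obtain one monoidal (resp.\ symmetric monoidal) functor $D$ on
all of $\Ar(\E)$, with monoidal transformations $s\to D\to t$. It has
two properties.

First, $sf\to Df$ is a weak equivalence that lies in $\cK$. To see
this, choose $\cC$ containing $f$. The $\cN$-algebras in $\cF$ are the
algebras in $\E$ over the operad
\[
\cP(f_1,\ldots,f_n;g)=\cN(n)\wedge
\langle f_1\wedge\cdots\wedge f_n,g\rangle.
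\]
For $\cN=\Ass$ this operad is $\Sigma$-split by the diagonal of
$\Ass$, so it is admissible in both cases. By the Yoneda lemma the
free $\cN$-algebra on $h^j\wedge X$ is the free $\cP$-algebra on $X$
in colour $j$. Hence $s\to D_\cC$ is an acyclic cofibration of
$\cP$-algebras, which proves the claim.

Second, any map $j\to f$ in $\Ar(\E)$ gives a map $L_j\to Dj\to Df$
that extends $K_j\to sf\to Df$ and lies over $L_j\to tf$.

Put $\Phi f=(Df\to tf)$. This is a monoidal (resp.\ symmetric
monoidal) endofunctor of $\Ar(\E)$, with a monoidal transformation
$\eta\co\id\to\Phi$ that is the identity on targets. Define
$\Phi^{\alpha+1}=\Phi\Phi^\alpha$, with transition map
$\eta\Phi^\alpha$, and take colimits at limit ordinals. Composites and
filtered colimits of (symmetric) monoidal functors are (symmetric)
monoidal. Let $\lambda$ be a regular cardinal for which all $K_j$ are
$\lambda$-small relative to $\cK$, and put $M=s\Phi^\lambda$. By the
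first property and perfectness, $sf\to Mf$ is a weak equivalence.
Every map $j\to\Phi^\lambda f$ comes from some stage $\alpha<\lambda$,
and by the second property it has a lift at stage $\alpha+1$. So
$Mf\to tf$ is a fibration.
\end{proof}

Concretely, $Df$ is a quotient of the coproduct of the objects
\[
\langle j_1\wedge\cdots\wedge j_n,f\rangle\wedge
L_{j_1}\wedge\cdots\wedge L_{j_n},\qquad n\geq0,
\]
and its product concatenates the words $j_1\ldots j_n$. The usual
enriched small object argument uses only the words of length at
most one.

\begin{proof}[Proof of the corollaries]
The slice category $\E/S$ satisfies our standing assumptions. So
corollary~\ref{cor:kro} follows from theorem~\ref{thm:pos}, applied to
$\E/S$ or $\E$, and proposition~\ref{prop:red}. Its converse follows
from theorems~\ref{thm:pos} and~\ref{thm:global}.

Left $\cP$-modules are the algebras over the operad with colours
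$n\geq0$ whose entry at $(n_1,\ldots,n_k;n)$ is $\cP(k)\wedge
S[\Sigma_n]$ if $n=\sum n_i$, and $\emptyset$ otherwise. Truncation
restricts the set of colours. A splitting of $\cP$ splits these
operads too, which proves corollary~\ref{cor:split}.

In corollary~\ref{cor:simp}, necessity follows from
theorems~\ref{thm:all} and~\ref{thm:global}. Sufficiency is the
argument of~\cite{BM03,Kro}. The functor replaces algebras over any
operad in sets, and cotensoring with $\Delta^1$ gives path objects. So
the reasoning of step~2 yields condition (c) of theorem~\ref{thm:all}.
\end{proof}

We now supply the comparison of reduced and positive operads. It is
related to Fresse's description of reduced operads by restriction
operators~\cite[chapter~2]{Fre}.

\begin{Prop}\label{prop:red}
If $\Oper_+(\E/S)$ admits a transferred model structure, then so does
$\rOper(\E)$.
\end{Prop}

\begin{proof}
Reduced operads in $\E$ are the same as reduced operads in $\E/S$.
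There the unit is terminal, so we have natural projections $X\wedge
Y\to X$. Index operads by finite sets, and let
$\omega\co\rOper(\E)\to\Oper_+(\E/S)$ forget arity $0$. For a positive
operad $\cQ$ put
\[
\rho\cQ(A)=\prod_{\emptyset\neq T\subset A}\cQ(T),
\]
the product being formed in $\E/S$, so that $\rho\cQ(\emptyset)=S$.
Let $a\in A$, and let $T\subset A-\{a\}$ and $U\subset B$ be subsets,
not both empty. Define $\circ_a$ on $\rho\cQ(A)\wedge\rho\cQ(B)$ by
\[
(x\circ_ay)_{T\amalg U}=
\begin{cases}
x_{T\cup\{a\}}\circ_ay_U&\text{if $U\neq\emptyset$,}\\
x_T&\text{if $U=\emptyset$.}
\end{cases}
\]
A component of an iterated composite is found by discarding the
branches that reach none of the chosen inputs, and composing the rest
in $\cQ$. Hence $\rho\cQ$ is a reduced operad.

In a reduced operad $\cP$, let $x|_T$ be the result of inserting the
constant in the inputs outside $T$. Maps $\phi\co\omega\cP\to\cQ$
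correspond bijectively to maps $\cP\to\rho\cQ$, by
$x\mapsto(\phi(x|_T))_T$. So $\rho$ is right adjoint to $\omega$.
Moreover, reduced operads are precisely the coalgebras over
$\omega\rho$, since a coaction identifies $\cQ$ with the positive part
of a reduced suboperad of $\rho\cQ$. Thus $\omega$ creates colimits.
Free reduced operads also exist. For a generating object $X$ in arity
$A$, take the free positive operad on one copy $x_T$ of $X$ for each
non-empty $T\subset A$, with coaction $x_T\mapsto(x_U)_{U\subset T}$.

By its formula, $\rho$ preserves fibrations and acyclic fibrations. So
$\omega$ takes relative cell complexes on the free generating
(acyclic) cofibrations to (acyclic) cofibrations of positive operads.
These have components in $\cK$, and in the acyclic case they are weak
equivalences. The transfer principle applies.
\end{proof}

\begin{Rem}\label{rem:tame}
\upshape
A finitary polynomial monad $T$ is the same as an operad in sets with
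free symmetric group actions. The objects of its classifier $T^{T+1}$
are the operations, up to permutation, with each input marked $X$ or
$K$. Each family of operations $b_i$ substituted into the $X$-inputs
of $b$ gives a morphism $b(b_i)\to b$. The monad is quasi-tame if the
fundamental groupoid of $T^{T+1}$ is equivalent to a discrete
one~\cite{BDWa}.

Consider the operad with three colours $a,b,c$, generated by an
involution $g$ of $a$ and an operation $m\in\cO(a,b;c)$ with
$m(g,1)=m$. The object $m$, with its inputs marked $(X,K)$, is alone
in its component and has automorphism group $\mathbb{Z}/2$. So the
monad is not quasi-tame. But $\cO$ maps to $\Ass$, so it is strongly
$\Sigma$-free, and it is admissible whenever the monoid axiom holds.
Thus failure of quasi-tameness need not obstruct the transfer,
contrary to the conjecture in the introduction of~\cite{BDWa}. The
exact condition is given in corollary~\ref{cor:class}.
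\end{Rem}

The enrichment cannot be omitted from corollary~\ref{cor:simp}: all
chain complexes over $\mathbb{F}_p$ are fibrant, but $\Com$ is not
admissible there. One might hope that $\Com$, whose admissibility is
studied in~\cite{Whi}, accounts for all failures of the conditions in
theorem~\ref{thm:all}. It does not.

\begin{Prop}
There is a pointed, combinatorial, simplicial symmetric monoidal model
category, with all objects cofibrant, in which $\Com$ is admissible
but some operad in sets is not. In particular, it has no symmetric
fibrant replacement functor.
\end{Prop}

\begin{proof}
Let $\E$ consist of the symmetric sequences $X(0),\ldots,X(3)$ of
pointed simplicial sets, with the convolution product truncated above
arity $3$. Let $C_3\subset\Sigma_3$ be the subgroup of order $3$, and
put
\[
\varphi X=X(3)^{C_3}/X(3)^{\Sigma_3},\qquad\Psi X=(X(0),\varphi X).
\]
The functor $\Psi$ preserves filtered colimits, monomorphisms,
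pushouts along monomorphisms, and simplicial homotopies. Take the
monomorphisms as cofibrations, and call $f$ a weak equivalence if both
components of $\Psi f$ are weak equivalences. This class is accessible
and satisfies two-out-of-three, and the monomorphisms in it form a
saturated class. A map with the right lifting property against
monomorphisms is a simplicial homotopy equivalence, hence a weak
equivalence. Smith's theorem~\cite[theorem~1.7]{Bek} now gives a
combinatorial model structure.

Since $\varphi$ vanishes on objects induced from
$\Sigma_1\times\Sigma_2$, we have
\[
\varphi(X\wedge Y)=(X(0)\wedge\varphi Y)\vee(\varphi X\wedge Y(0)).
\]
The pushout-product axiom follows. Placing pointed simplicial sets in
arity $0$ shows that $\E$ is simplicial.

The enveloping operad of a commutative monoid $A$ is $A$ in every
arity, with trivial action. By (E2), $\Com$ is admissible if $j^{\pp
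k}/\Sigma_k$ is an acyclic cofibration for every acyclic cofibration
$j\co K\to L$. This map is a monomorphism. In arity $3$ its target is
the wedge of
\begin{gather*}
\Sym^{k-1}L(0)\wedge L(3),\qquad
\Sym^{k-3}L(0)\wedge L(1)^{\wedge3},\\
\text{and}\quad\Sym^{k-2}L(0)\wedge
\bigl(\Sigma_{3+}\wedge_{\Sigma_1\times\Sigma_2}(L(1)\wedge L(2))\bigr),
\end{gather*}
where negative symmetric powers are $*$. The functor $\varphi$
vanishes on the last two summands and on their subobjects, because a
triple fixed by $C_3$ is fixed by $\Sigma_3$. Hence
\[
\Psi(j^{\pp k}/\Sigma_k)=\Bigl(j(0)^{\pp k}/\Sigma_k,\
\bigl(j(0)^{\pp(k-1)}/\Sigma_{k-1}\bigr)\pp\varphi j\Bigr).
\]
The second component is acyclic because $\varphi j$ is. So is the
first: a strong deformation retraction of $|L(0)|$ onto $|K(0)|$
deforms its source and its target onto $\Sym^k|K(0)|$.

Finally, let $X$ be $S^0$ concentrated in arity $1$. Then $*\to X$ is
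an acyclic cofibration. Let $\cO$ be freely generated by one
$C_3$-invariant ternary operation. The initial $\cO$-algebra is $*$,
while $\varphi$ takes the free algebra on $X$ to $(\Sigma_3/C_3)_+$.
So $\cO$ is not admissible. The last assertion follows from
corollary~\ref{cor:simp}.
\end{proof}

We do not know whether pointedness can be removed from the
one-coloured converses above, or whether theorem~\ref{thm:global}
holds when $\E$ is neither combinatorial nor perfect. Neither
restriction matters for spectra.

\section{The case of symmetric and orthogonal spectra}\label{spectra}

Let $\Sp$ denote symmetric spectra of simplicial sets~\cite{HSS}, or
symmetric or orthogonal spectra of compactly generated weak Hausdorff
spaces~\cite{MMSS}. Write $F_m$ for the free spectrum functor at level
$m$. The \emph{absolute} stable model structure has the generating
cofibrations $F_m(S^{d-1}\to D^d)_+$ with $m\geq0$, and the
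\emph{positive} one has those with $m\geq1$. In both cases the
generating acyclic cofibrations are finite relative cell complexes.
Both model structures are monoidal and satisfy the monoid axiom,
see~\cite[sections~12 and~14]{MMSS} and~\cite[section~5]{HSS}.

Geometric realization is a strong symmetric monoidal left adjoint that
preserves and reflects stable equivalences. We may therefore do all
computations with spaces. We call a spectrum \emph{trivial} if it is
stably equivalent to $*$. An \emph{h-cofibration} is a map with the
homotopy extension property. We need three standard facts.
\begin{itemize}
\item[(S1)] An h-cofibration $X\to Y$ gives a cofibre sequence $X\to
Y\to Y/X$ in the stable homotopy category~\cite[theorems~7.4
and~8.12]{MMSS}.
\item[(S2)] The h-cofibrations are levelwise closed inclusions. By
compactness, finite cell spectra are small relative to them, and
colimits of transfinite sequences of h-cofibrations are levelwise
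homotopy colimits. So the h-cofibrations that are stable equivalences
are closed under transfinite composition.
\item[(S3)] Smashing with a cofibrant spectrum preserves stable
equivalences~\cite[proposition~12.3]{MMSS}. Hence $Y\wedge W$ is
trivial for every $Y$ if $W$ is cofibrant and trivial.
\end{itemize}

Let $u$ be a relative cell complex with successive cells
$i_1,\ldots,i_r$. The cells of $u^{\pp n}$ are the products of $n$
cells of $u$. Attaching their orbits in order of increasing
$a_1+\cdots+a_n$, we write $u^{\pp n}$ as a finite composite of
equivariant pushouts of the maps
\begin{equation}\label{eq:cells}
\Sigma_{n+}\wedge_G(i_{a_1}\pp\cdots\pp i_{a_n}),\qquad
a_1\leq\cdots\leq a_n,
\end{equation}
where $G$ is the stabilizer of $(a_1,\ldots,a_n)$. The map in
parentheses is the smash product of a $G$-spectrum with the boundary
inclusion of a product of discs. It is therefore an equivariant
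h-cofibration. It follows that $Y\wedge_{\Sigma_n}u^{\pp n}$ is an
h-cofibration for every $Y$. In particular $\cK$ consists of
h-cofibrations. By (S2), the topological categories satisfy the
smallness assumption and are perfect. The simplicial category is
combinatorial.

For a spectrum $Z$ with an action of a finite group $G$, consider the
projection
\[
q\co Z_{hG}=EG_+\wedge_GZ\longrightarrow Z/G.
\]
Call $Z$ \emph{homotopically free} if $q$ is a stable equivalence. If
$Z'\to Z$ is an equivariant h-cofibration and two of $Z'$, $Z$ and
$Z/Z'$ are homotopically free, then so is the third, by (S1). If $Z$
is trivial, then so is $Z_{hG}$, by induction over the skeleta of
$EG$. The next proposition is a variant of~\cite[lemma~15.5]{MMSS};
compare~\cite{Har} for the simplicial case.

\begin{Prop}\label{prop:free}
Let $W$ be a finite cell spectrum with cells at positive levels, and
let $Y$ be any spectrum with a $\Sigma_n$-action. Then $Y\wedge
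W^{\wedge n}$ is homotopically free.
\end{Prop}

\begin{proof}
By~(\ref{eq:cells}) it suffices to treat the $G$-spectra $Z=Y\wedge
F_{m_1}S^{d_1}\wedge\cdots\wedge F_{m_n}S^{d_n}$ with all $m_i>0$. Put
$m=\sum m_i$ and $d=\sum d_i$. In the orthogonal case $Z$ is a point
below level $m$, and at level $r\geq m$ it is
\[
O(r)_+\wedge_{O(r-m)}(Y_{r-m}\wedge S^d).
\]
The group $G$ acts on $Y_{r-m}\wedge S^d$, and it acts on $O(r)$ by
right translation through the block permutations $G\to O(m)$. This
homomorphism is injective, since all $m_i$ are positive. So $O(r)$ is
a free $G\times O(r-m)$-CW complex, and $EG\times O(r)\to O(r)$ is a
$G\times O(r-m)$-homotopy equivalence. Hence $q$ is a level
equivalence. For symmetric spectra, replace the orthogonal groups by
symmetric groups.
\end{proof}

\begin{Thm}\label{thm:positive}
The positive stable model structure on $\Sp$ has a global symmetric
monoidal factorization. In particular, symmetric spectra, and
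symmetric spectra over $S$, have symmetric fibrant replacement
functors.
\end{Thm}

\begin{proof}
By theorems~\ref{thm:all} and~\ref{thm:global} it is enough that all
operads are admissible. For simplicial symmetric spectra this is
known~\cite{EM,Har,PS19}, and the following argument covers all three
categories.

Let $j\co K\to L$ be a generating acyclic cofibration. Then
$Y\wedge_{\Sigma_n}j^{\pp n}$ is an h-cofibration with quotient
$Y\wedge_{\Sigma_n}(L/K)^{\wedge n}$. By proposition~\ref{prop:free},
this quotient is stably equivalent to the homotopy orbits of
$Y\wedge(L/K)^{\wedge n}$, which are trivial by (S3). By (S1) and
(S2), transfinite composites of pushouts of such maps are stable
equivalences. Now apply (E2) and the transfer principle.
\end{proof}

The same two theorems give a symmetric fibrant replacement functor in
every combinatorial $\E$ in which all operads are known to be
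admissible, such as the categories of abstract symmetric spectra
of~\cite{PS19}.

We turn to the absolute model structure. Simplicial operads act on
spectra through $\Sigma^\infty_+$.

\begin{Thm}\label{thm:absolute}
A simplicial operad $\cO$ is admissible in the absolute stable model
structure on $\Sp$ if and only if it is strongly $\Sigma$-free.
\end{Thm}

\begin{proof}
If $\cO$ is strongly $\Sigma$-free, then $\Sigma^\infty_+\cO_*$ is a
$\Sigma$-free reduced operad that splits $\Sigma^\infty_+\cO$. The
monoid axiom holds, so theorem~\ref{thm:pos} applies.

Suppose that $\cO$ is not strongly $\Sigma$-free. Let $n$ be the least
arity in which some action on $\cO_*$ is not free. Then some vertex in
arity $n$ is fixed by a permutation of prime order $p$. Insert
constants in all inputs outside one $p$-cycle of this permutation. The
inputs of the cycle have a common colour $e$, and we obtain a vertex
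$x$ of
\[
X=\cO_*(e^p;d)
\]
that is fixed by a cyclic subgroup $C_p\subset\Sigma_p$ of order $p$.
By minimality $n=p$. The same construction shows that no element of
smaller prime order fixes a simplex of $X$. So every subgroup of
$\Sigma_p$ of order prime to $p$ acts freely on $X$.

Let $W$ be the mapping cone of the stable equivalence $F_1S^1\to S$.
It is trivial, and it is cofibrant in the absolute model structure.
Let $A$ be the suspension spectrum of the terminal $\cO$-algebra.
Assume that $\cO$ is admissible. Then $A\to
A\amalg\operatorname{Fr}_eW$ is a stable equivalence. By (E1), in
colour $d$ this map is the inclusion of the summand $k=0$ into
\[
\bigvee_{k\geq0}\cO_*(e^k;d)_+\wedge_{\Sigma_k}W^{\wedge k}.
\]
Hence $X_+\wedge_{\Sigma_p}W^{\wedge p}$ is trivial. The corresponding
homotopy orbits are trivial as well, so $X_+\wedge W^{\wedge p}$ is
homotopically free.

By~(\ref{eq:cells}), the spectrum $X_+\wedge W^{\wedge p}$ has a
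filtration that starts with $X_+\wedge S$ and has the further
quotients
\[
\Sigma_{p+}\wedge_{\Sigma_k\times\Sigma_{p-k}}
\bigl(X_+\wedge(F_1S^2)^{\wedge k}\bigr),\qquad1\leq k\leq p.
\]
For $k<p$ the group $G=\Sigma_k\times\Sigma_{p-k}$ acts freely on $X$.
Then $EG\times|X|\to|X|$ is a $G$-homotopy equivalence, and the
quotient is homotopically free. For $k=p$ it is homotopically free by
proposition~\ref{prop:free}. It follows that $X_+\wedge S$ is
homotopically free. So the map of spaces $X_{h\Sigma_p}\to X/\Sigma_p$
induces an isomorphism in mod $p$ homology.

The vertex $x$ gives a map $BC_p\to X_{h\Sigma_p}$ that becomes
constant in $X/\Sigma_p$. It must therefore vanish in mod $p$ homology
in positive degrees. But its composite with $X_{h\Sigma_p}\to
B\Sigma_p$ is surjective in mod $p$ homology, since $C_p$ is a Sylow
subgroup, and $H_{2p-3}(B\Sigma_p;\mathbb{F}_p)\neq0$. This is a
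contradiction.
\end{proof}

\begin{Cor}\label{cor:abs}
The absolute stable model structure on $\Sp$ has a monoidal fibrant
replacement functor. It transfers to $\Oper_+(\Sp)$ and to
$\rOper(\Sp)$, but not to $\Oper(\Sp)$.
\end{Cor}

\begin{Cor}\label{cor:class}
For an operad $\cO$ in sets the following conditions are equivalent.
\begin{itemize}
\item[(a)] $\cO$ is strongly $\Sigma$-free.
\item[(b)] $\cO$ is admissible in every $\E$ that has a monoidal
fibrant replacement functor.
\item[(c)] $\cO$ is admissible in every $\E$ that satisfies the monoid
axiom.
\end{itemize}
\end{Cor}

\begin{proof}
The existence statements in corollary~\ref{cor:abs} follow from the
monoid axiom and theorems~\ref{thm:pos} and~\ref{thm:global}. If the
model structure transferred to $\Oper(\Sp)$, then $\Com$ would be
admissible by theorem~\ref{thm:all}. This contradicts
theorem~\ref{thm:absolute}.

In corollary~\ref{cor:class}, (a) implies (b) and (c) by
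theorem~\ref{thm:pos}. Each of (b) and (c) applies to the absolute
stable model structure, and so implies (a) by
theorem~\ref{thm:absolute}.
\end{proof}

\end{document}
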